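\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SISO}{\mathrm{SISO}}
\newcommand{\Superstring}{\mathrm{Superstring}}
\newcommand{\Twobrane}{2\text{-}\mathrm{Brane}}
\newcommand{\superstring}{\mathfrak{superstring}}
\newcommand{\twobrane}{2\text{-}\mathfrak{brane}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\title{Superstring and 2-Brane Supergroups from Affine Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huerta proved that the Poincar\'e supergroup extends to a `superstring Lie
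2-supergroup' in dimensions 3, 4, 6 and 10, and to a `2-brane Lie
3-supergroup' in dimensions 4, 5, 7 and 11. We give a short proof, starting
from the normed division algebras. The two cocycle conditions both follow from
the fact that a spinor in the lower dimension squares to a null vector. The
cocycles are then integrated over ordinary straight simplices, which is
possible because the Poincar\'e supergroup acts on superspacetime by affine
maps. We recover exactly Huerta's cocycles, and evaluate both in closed form.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose a group acts on a vector space by affine maps and preserves a closed
$p$-form. Any $p+1$ group elements carry the origin to the vertices of a
straight simplex, and we can integrate the form over it. Affine maps take
straight simplices to straight simplices, so Stokes' theorem says that the
result is a group cocycle. Our aim is to show that the higher symmetries of
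the superstring and the super-2-brane come about in just this way.

Here is the theorem in question. A normed division algebra of dimension
$k = 1$, 2, 4 or 8 gives a 3-cocycle $\alpha$ on the supertranslation algebra
in dimension $k+2$, and a 4-cocycle $\beta$ in dimension $k+3$. Huerta
\cite[Theorems 11.1 and 11.2]{Thesis} integrated these to cocycles
$\smallint\alpha$ and $\smallint\beta$ on the Poincar\'e supergroups. The first
is the associator of a Lie 2-supergroup, $\Superstring(k+1,1)$. The second is
the pentagonator of a Lie 3-supergroup, $\Twobrane(k+2,1)$.

His proof, also used in the published versions \cite{III,IV}, first builds
simplices in an arbitrary exponential Lie group by repeated coning, with a
smoothing factor at each apex. Separate inductions show that these simplices
have the right faces, are natural in a Grassmann algebra, and respect Lorentz
transformations. An analytic argument shows that the integrals are maps of
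supermanifolds. A last step extends them from the supertranslations to the
Poincar\'e supergroup.

We replace all of these steps with one observation. In exponential
coordinates, a Lorentz transformation $L$ followed by a supertranslation $a$ is
the map
\[ x \mapsto a + Lx + \half[a,Lx], \]
and this is \emph{affine in $x$}. So straight simplices will do. Their faces
and symmetries are evident, the cocycle is defined on the whole Poincar\'e
supergroup from the outset, and it is a map of supermanifolds because it is a
polynomial.

The algebra also becomes shorter. The cocycle condition for $\alpha$ is the
equation $|ab| = |a||b|$. The one for $\beta$, called the 4-$\Psi$'s rule,
becomes $(P+Q)\cdot(Q-P) = 0$ for two null vectors $P$ and $Q$.

\subsection{Plan of the paper}

\begin{itemize}
\item In Section \ref{sec:spinors}, we construct $\alpha$ and $\beta$ and prove
  that they are cocycles.
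\item In Section \ref{sec:integrating}, we integrate them, and check that the
  results agree with Huerta's.
\item In Section \ref{sec:higher}, we turn a supergroup cocycle into a Lie 2-
  or 3-supergroup.
\item In Section \ref{sec:finale}, we conclude the two theorems. We then add
  three supplements, which their proofs do not use: the derivatives and
  nontriviality of the cocycles, closed formulas for them, and a version of the
  integration for any nilpotent Lie superalgebra.
\end{itemize}

\subsection{Prior work}

We take our definitions from \cite{Thesis}, but assume none of its results. The
description of vectors and spinors is that of Baez and Huerta \cite{I,II}. So
is the idea of testing one component of the 4-$\Psi$'s rule and appealing to
irreducibility. They evaluate that component using a cubic spinor identity, the
3-$\psi$'s rule, and the cyclic property of a real trace. We use a difference
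of squares instead. The formulation of the 3-$\psi$'s rule by null vectors is
stressed by Deligne and Freed \cite{DF}, and splitting off one direction to
relate membranes to strings goes back to Duff, Howe, Inami and Stelle
\cite{DHIS}.

Integrating invariant forms over simplices is a classical source of group
cocycles: see Dupont \cite{Dupont} and Houard \cite{Houard}, whose construction
Huerta generalizes. Meinrenken and Salazar \cite{MS} give a modern treatment
for Lie groups and groupoids by homological perturbation. It is also classical
that 2-step nilpotent groups act on themselves by affine maps; see \cite{FGH}
for nilpotent affine actions in general. For supertranslations this can be seen
in the transformation law of Salam and Strathdee \cite{SS}. The invariant form
attached to $\alpha$ is the Wess--Zumino form of Henneaux and Mezincescu
\cite{HM}. Our contribution is to see that the affine action removes the need
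for the general integration theory here, and yields closed formulas. Section
\ref{sec:higher} is the standard verification \cite{BL,Thesis}, included for
completeness.

\section{Supertranslation cocycles from null vectors} \label{sec:spinors}

Fix a normed division algebra $\K$ of dimension $k$, with conjugation
$a \mapsto \bar a$ and Euclidean inner product $\langle-,-\rangle$. We use the
same symbol for the Euclidean inner products on $\K^2$ and $\K^4$. Besides
$|ab| = |a||b|$, we need only the elementary identities \cite[Section 1.3]{SV}:
\begin{equation} \label{eq:K}
  \langle ab, c\rangle = \langle b, \bar a c\rangle = \langle a, c\bar b\rangle,
  \qquad \bar a(ab) = |a|^2 b .
\end{equation}

\subsection{Spinors in \emph{k}+2 dimensions}

The space of \define{vectors} is $V = \R \oplus \R \oplus \K$, and the space of
\define{spinors} is $S = \K^2$. A vector $v = (t,x,y)$ has Minkowski norm
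$v \cdot v = -t^2 + x^2 + |y|^2$ and \define{time reversal}
$\tilde v = (-t,x,y)$. It acts on $S$ as a hermitian matrix:
\[ v(a,b) = \big( (t+x)a + yb, \; \bar y a + (t-x)b \big). \]
By \eqref{eq:K}, this real-linear operator is symmetric, and
$\tilde v(v\psi) = (v \cdot v)\psi$. So we can define a symmetric
\define{bracket} $S \times S \to V$ by
\[ [\psi,\phi] \cdot v = \langle \psi, v\phi \rangle . \]

\begin{prop} \label{prop:null}
  For every $\psi \in S$, the vector $[\psi,\psi]$ is null.
\end{prop}

\begin{proof}
For $\psi = (a,b)$ we have $\langle\psi,v\psi\rangle = (t+x)|a|^2 + (t-x)|b|^2
+ 2\langle y, a\bar b\rangle$. Hence
\begin{equation} \label{eq:hopf}
  [\psi,\psi] = \big( -|a|^2 - |b|^2, \; |a|^2 - |b|^2, \; 2a\bar b \big).
\end{equation}
Its Minkowski norm is $-4|a|^2|b|^2 + 4|a\bar b|^2 = 0$.
\end{proof}

\subsection{Spinors in \emph{k}+3 dimensions}

Adjoin a spacelike unit vector $e$ orthogonal to $V$, and let
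$\V = V \oplus \R e$ act on $\cS = S \oplus S$ by
\[ v(\psi,\phi) = (\tilde v\phi, v\psi), \qquad e(\psi,\phi) = (\psi,-\phi). \]
Then $w^2 = w \cdot w$ for all $w \in \V$, so $\cS$ is a Clifford module. It is
thus a representation of $\Spin(k+2,1)$, and $S = S \oplus 0$ is a
representation of $\Spin(k+1,1)$. Here $\Spin$ always means the connected group
double covering $\mathrm{SO}_0$.

Put $J(\psi,\phi) = (-\phi,\psi)$; this is the matrix $\Gamma^0$ of
\cite{Thesis}. For $v \in V$,
\begin{equation} \label{eq:J}
  Jv(\psi,\phi) = (-v\psi, \tilde v\phi), \qquad
  Je(\psi,\phi) = (\phi,\psi), \qquad
  Jev(\psi,\phi) = (v\psi, \tilde v\phi).
\end{equation}
Thus $Jw$ is symmetric for every $w \in \V$. Since $J$ is skew, $w^TJ = -Jw$.
It follows that $J(vw - wv)$ is symmetric for all $v,w \in \V$, and that
$w^TJw = -(w \cdot w)J$. The pairing $\langle\Psi,J\Phi\rangle$ is therefore
preserved up to sign by unit vectors, and preserved exactly by the connected
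group $\Spin(k+2,1)$. We get a symmetric, equivariant \define{bracket}
$\cS \times \cS \to \V$ by setting
\[ [\Psi,\Phi] \cdot w = \langle \Psi, Jw\Phi \rangle . \]
By \eqref{eq:J}, $[(\psi,0),(\phi,0)] = -[\psi,\phi]$. So the bracket on $S$ is
equivariant too.

\subsection{The cocycle conditions}

The \define{supertranslation algebra} $\T$ is $V \oplus S$ in dimension $k+2$,
and $\V \oplus \cS$ in dimension $k+3$. Vectors are even and central, while
spinors are odd, with the bracket above. A \define{$p$-cochain} is an even,
graded-antisymmetric $p$-linear form $\omega$. Its coboundary is
\begin{equation} \label{eq:CE}
  d\omega(X_0,\dots,X_p) = \sum_{i<j} (-1)^{i+j} \epsilon_{ij} \,
  \omega([X_i,X_j], X_0, \dots, \hat X_i, \dots, \hat X_j, \dots, X_p),
\end{equation}
where $\epsilon_{ij}$ has a factor $-1$ for each exchange of odd elements made
in bringing $X_i, X_j$ to the front.

In dimension $k+2$, let $\alpha$ be the 3-cochain supported on two spinors and
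one vector given below. In dimension $k+3$, let $\beta$ be the 4-cochain
supported on two spinors and two vectors given below:
\[ \alpha(\psi,\phi,v) = [\psi,\phi] \cdot v, \qquad
   \beta(\Psi,\Phi,v,w) = \langle \Psi, J(vw - wv)\Phi \rangle . \]
We have seen that these are symmetric in their spinors. They are Lorentz
invariant, since their ingredients are equivariant.

\begin{prop} \label{prop:closed}
  Both $\alpha$ and $\beta$ are cocycles.
\end{prop}

\begin{proof}
The cochain $d\alpha$ is supported on four spinors, and $d\beta$ on four
spinors and a vector. Both are symmetric in the spinors, so by polarization we
may take all four to be equal. Then $d\alpha$ is a multiple of
$[\psi,\psi] \cdot [\psi,\psi]$, which is zero, while $d\beta$ is a multiple of
$\beta(\Psi,\Psi,w,[\Psi,\Psi])$.

The vectors $w$ for which this last expression vanishes for all $\Psi$ form a
Lorentz-invariant subspace of the irreducible representation $\V$. So it is
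enough to treat $w = e$. Let $\Psi = (\psi,\phi)$, and consider the null
vectors $P = [\psi,\psi]$ and $Q = \widetilde{[\phi,\phi]}$. By \eqref{eq:J},
for $v \in V$ we have
\begin{equation} \label{eq:PQ}
  [\Psi,\Psi] \cdot v = (Q-P) \cdot v, \qquad
  \beta(\Psi,\Psi,e,v) = 2(P+Q) \cdot v .
\end{equation}
The component of $[\Psi,\Psi]$ along $e$ drops out by antisymmetry, leaving
\[ \beta(\Psi,\Psi,e,[\Psi,\Psi]) = 2(P+Q) \cdot (Q-P)
   = 2(Q \cdot Q - P \cdot P) = 0 . \qedhere \]
\end{proof}

\section{Supergroup cocycles from straight simplices} \label{sec:integrating}

\subsection{The Poincar\'e supergroup}

As in \cite{Thesis}, we describe supermanifolds by their points over
finite-dimensional Grassmann algebras $A = A_0 \oplus A_1$ \cite{Sachse}. The
\define{$A$-points} of a super vector space $U$ form the ordinary vector space
$U_A = (A \otimes U)_0$. A \define{map of supermanifolds} is a family of smooth
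maps on $A$-points, natural in $A$, with $A_0$-linear derivatives.

An even multilinear map $m$ extends to an $A_0$-multilinear map on $A$-points:
\[ m_A(a_1u_1, \dots, a_ru_r) = a_r \cdots a_1 \, m(u_1,\dots,u_r), \]
where $a_i$ and $u_i$ have the same parity. This extension is natural in $A$
and respects composition. Exchanging two adjacent arguments reorders the $a_i$,
which produces exactly the sign for exchanging the $u_i$. Hence $\T_A$ is an
ordinary Lie algebra, a cochain $\omega$ gives an ordinary alternating
$A_0$-valued cochain $\omega_A$, and $(d\omega)_A$ is given by \eqref{eq:CE}
without the signs $\epsilon_{ij}$. This is the `even rules' principle
\cite{DM}. We drop the subscript $A$ on maps.

Call a map \define{polynomial} if it is assembled from such extensions by
substitution and real linear combination, using one formula for all $A$. A
polynomial map is natural in $A$, and has $A_0$-linear derivative by the
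product rule. So it is a map of supermanifolds.

Since all brackets are central, the \define{supertranslation group} $T$ is
$\T$ with the polynomial group law
\[ x * y = x + y + \half[x,y], \qquad x^{-1} = -x . \]
The \define{Poincar\'e supergroup} is $G = \Spin \ltimes T$, written
$\SISO(k+1,1)$ or $\SISO(k+2,1)$. An $A$-point $L$ of $\Spin$ is a homomorphism
$C^\infty(\Spin) \to A_0$. It acts on $\T_A$ by the matrix obtained on applying
it to the matrix entries of the representation $\T$. Lorentz invariance of a
multilinear map is a polynomial identity among those entries, so it remains
true for $A$-points. An $A$-point $g = (L,a)$ of $G$ acts on $\T_A$ by the
affine map
\begin{equation} \label{eq:action}
  gx = a * Lx = a + Lx + \half[a,Lx].
\end{equation}

Finally, a \define{$p$-cochain} on $G$ is a map of supermanifolds
$f \maps G^p \to \R$. It is \define{normalized} if it vanishes whenever some
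argument is 1, and it is a \define{cocycle} if
\[ df(g_1,\dots,g_{p+1}) = f(g_2,\dots,g_{p+1})
   + \sum_{i=1}^p (-1)^i f(\dots, g_ig_{i+1}, \dots)
   + (-1)^{p+1} f(g_1,\dots,g_p) \]
vanishes on all $A$-points.

\subsection{Integrating the cocycles}

Let $\omega$ be a Lorentz-invariant $p$-cocycle on $\T$. For $x,u \in \T_A$,
put
\[ \mu_x(u) = x^{-1} * (x+u) = u - \half[x,u], \]
and define an $A_0$-valued differential form on the vector space $\T_A$ by
\[ \Omega_x(u_1,\dots,u_p) = \omega(\mu_x u_1, \dots, \mu_x u_p). \]
Its integral over the straight simplex with vertices $x_0,\dots,x_p$ is
\begin{equation} \label{eq:F}
  F(x_0,\dots,x_p) = \int_{\Delta^p}
  \Omega_{t_0x_0 + \dots + t_px_p}(x_1 - x_0, \dots, x_p - x_0) \,
  dt_1 \cdots dt_p ,
\end{equation}
where $\Delta^p = \{ t_i \geq 0, \; t_0 + \dots + t_p = 1 \}$. We define
\begin{equation} \label{eq:f}
  \smallint\omega(g_1,\dots,g_p) = F(x_0,\dots,x_p), \qquad
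  x_0 = 0, \quad x_i = g_1 \cdots g_i \, 0 .
\end{equation}

\begin{prop} \label{prop:integral}
  $\smallint\omega$ is a normalized $p$-cocycle on the Poincar\'e supergroup.
\end{prop}

\begin{proof}
Expand \eqref{eq:F} by multilinearity. The monomials in $t$ integrate to real
numbers, so $F$ is polynomial. Since $g \mapsto g0$ is the projection
$G \to T$, it follows that $\smallint\omega$ is a map of supermanifolds. If
$g_i = 1$, then $x_i = x_{i-1}$ and the integrand vanishes. So
$\smallint\omega$ is normalized.

The form $\Omega$ is closed. Indeed, $d\mu(u,u') = -[u,u'] = -[\mu u, \mu u']$,
so the product rule gives
\[ d\Omega_x(u_0,\dots,u_p) = d\omega(\mu_x u_0, \dots, \mu_x u_p) = 0 . \]
It is also invariant. If $g = (L,a)$, and $g'$ is the linear part of the affine
map \eqref{eq:action}, then
\[ \mu_{gx}(g'u) = (gx)^{-1} * g(x+u) = L\big(x^{-1} * (x+u)\big) = L\mu_x(u), \]
and $L$ preserves $\omega$. Because $g(\sum t_ix_i) = \sum t_i \, gx_i$, we
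conclude that $F(gx_0,\dots,gx_p) = F(x_0,\dots,x_p)$.

Now take $g_1,\dots,g_{p+1}$, define $x_0,\dots,x_{p+1}$ as in \eqref{eq:f},
and pull $\Omega$ back to $\Delta^{p+1}$ along $t \mapsto \sum t_ix_i$. Stokes'
theorem gives
\[ \sum_{i=0}^{p+1} (-1)^i F(x_0, \dots, \hat x_i, \dots, x_{p+1}) = 0 . \]
By invariance under $g_1$, the term with $i = 0$ is
$\smallint\omega(g_2,\dots,g_{p+1})$. The others are, by definition, the
remaining terms of $d\smallint\omega$.
\end{proof}

Our notation is justified:

\begin{prop} \label{prop:same}
  $\smallint\omega$ is equal to the cochain of that name in \cite{Thesis}.
\end{prop}

\begin{proof}
That cochain is also obtained by integrating the left-invariant form $\Omega$
over a simplex with vertices $x_0,\dots,x_p$. The simplex is defined by joining
$x_0$ to each point $y$ of the simplex on $x_1,\dots,x_p$ along the path
$x_0 * \big(\ell(s)(x_0^{-1} * y)\big)$, where the smoothing factor $\ell$ is a
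smooth monotone map of $[0,1]$ fixing the endpoints. But
\[ x_0 * \big(\ell(s)(x_0^{-1} * y)\big) = x_0 + \ell(s)(y - x_0). \]
So in cone coordinates $(s_1,\dots,s_p) \in [0,1]^p$, this simplex is the
straight one with each $s_i$ replaced by $\ell(s_i)$. That substitution does
not change the integral.
\end{proof}

\section{Lie \emph{n}-supergroups from normalized cocycles} \label{sec:higher}

A \define{Lie 2-supergroup} is a one-object bicategory internal to
supermanifolds in which all morphisms and 2-morphisms are weakly invertible. A
\define{Lie 3-supergroup} is defined likewise, using tricategories
\cite{GPS,Gurski}. Let $n = 2$ or 3, and let $f$ be an $(n+1)$-cochain on a
supergroup $G$. The \define{slim extension of $G$ by $f$} has:
\begin{itemize}
\item one object, and $G$ as its supermanifold of morphisms;
\item only identity 2-morphisms, if $n = 3$;
\item $G \times \R$ as its supermanifold of $n$-morphisms, where $(g,r)$ is an
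  automorphism of $g$ if $n = 2$, and of $1_g$ if $n = 3$;
\item composition at the object given by multiplication in $G$ and in
  $G \times \R$, and every other composition of $n$-morphisms given by adding
  the labels $r$;
\item $(g_1 \cdots g_{n+1}, f(g_1,\dots,g_{n+1}))$ as its associator if $n = 2$,
  and as its pentagonator if $n = 3$, all other coherence data being
  identities.
\end{itemize}

\begin{prop} \label{prop:slim}
  If $f$ is a normalized cocycle, the slim extension of $G$ by $f$ is a Lie
  $n$-supergroup.
\end{prop}

\begin{proof}
The spaces of composable cells are products of copies of $G$ and $\R$, and all
the structure maps are maps of supermanifolds. So we may check the axioms on
$A$-points. For $f = 0$ we have a strict $n$-category with every cell
invertible: the product of the group $G_A$ in dimension 1 with the abelian
group $A_0$ in dimension $n$. Thus only the axioms that mention $f$ need
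attention. In each of them, pasting $n$-morphisms adds their labels, and
whiskering leaves labels unchanged.

For $n = 2$, the associator is natural because addition is commutative. The
triangle identity reads $f(g_1,1,g_2) = 0$, and the pentagon identity reads
\[ f(g_1g_2,g_3,g_4) + f(g_1,g_2,g_3g_4)
   = f(g_1,g_2,g_3) + f(g_1,g_2g_3,g_4) + f(g_2,g_3,g_4). \]
For $n = 3$, the pentagonator is a modification because all 2-morphisms are
identities. A tricategory has three further axioms. The two unit axioms read
$f(g_1,1,g_2,g_3) = 0$ and $f(g_1,g_2,1,g_3) = 0$. The pentagonator identity
has one term for each pentagonal face of the associahedron:
\begin{multline*}
  f(g_1,g_2,g_3,g_4) + f(g_1g_2,g_3,g_4,g_5) + f(g_1,g_2,g_3g_4,g_5) \\
  = f(g_2,g_3,g_4,g_5) + f(g_1,g_2g_3,g_4,g_5) + f(g_1,g_2,g_3,g_4g_5).
\end{multline*}
The unit conditions hold because $f$ is normalized, and each displayed equation
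is $df = 0$.
\end{proof}

\section{The superstring and 2-brane supergroups} \label{sec:finale}

We can now put the pieces together. By Proposition \ref{prop:closed}, $\alpha$
and $\beta$ are Lorentz-invariant cocycles. By Propositions \ref{prop:integral}
and \ref{prop:same}, Huerta's $\smallint\alpha$ and $\smallint\beta$ are
normalized cocycles on the Poincar\'e supergroups. Proposition \ref{prop:slim}
then proves both of his theorems:

\begin{thm}
  For $k+2 = 3$, $4$, $6$ and $10$, the slim extension of $\SISO(k+1,1)$ by the
  3-cocycle $\smallint\alpha$ is a Lie 2-supergroup, the \define{superstring
  Lie 2-supergroup} $\Superstring(k+1,1)$.
\end{thm}

\begin{thm}
  For $k+3 = 4$, $5$, $7$ and $11$, the slim extension of $\SISO(k+2,1)$ by the
  4-cocycle $\smallint\beta$ is a Lie 3-supergroup, the \define{2-brane Lie
  3-supergroup} $\Twobrane(k+2,1)$.
\end{thm}

\subsection{Differentiating the cocycles}

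Let $X \mapsto \bar X$ be the projection from the Poincar\'e superalgebra
$\mathfrak{so} \ltimes \T$ to $\T$. The Lie $n$-superalgebras
$\superstring(k+1,1)$ and $\twobrane(k+2,1)$ are defined by the pullbacks of
$\alpha$ and $\beta$ along this projection. Let us check that our cocycles
differentiate to these, and that they are nontrivial.

We quote one classical fact \cite{vanEst,MS}. On any Lie group, with
coefficients in a finite-dimensional trivial representation, the map
\[ Df(X_1,\dots,X_p) = \sum_{\sigma \in S_p} \mathrm{sgn}(\sigma)
   \frac{\partial^p}{\partial s_1 \cdots \partial s_p} \Big|_{s=0}
   f(\exp s_1X_{\sigma(1)}, \dots, \exp s_pX_{\sigma(p)}) \]
from smooth group cochains to Lie algebra cochains satisfies $Dd = dD$. (The
formula in \cite{Thesis} has a factor $1/p!$, which must be omitted for the
differentials used here.) We apply this to the Lie groups $G_A$.

\begin{prop} \label{prop:derivative}
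  We have $D\smallint\omega(X_1,\dots,X_p) = \omega(\bar X_1,\dots,\bar X_p)$.
  Neither $\smallint\alpha$ nor $\smallint\beta$ is a coboundary.
\end{prop}

\begin{proof}
Put $g_i = \exp s_iX_i$. Since $\Omega$ is alternating, we may replace the
arguments $x_i - x_0$ in \eqref{eq:F} by $u_i = x_i - x_{i-1}$. Now $u_i$
vanishes when $s_i = 0$, and $\partial u_i/\partial s_i = \bar X_i$ at $s = 0$.
So $u_i = s_i(\bar X_i + O(s))$. As $\Delta^p$ has volume $1/p!$,
\[ \smallint\omega(g_1,\dots,g_p) = s_1 \cdots s_p
   \Big( \frac{1}{p!}\,\omega(\bar X_1,\dots,\bar X_p) + O(s) \Big), \]
which proves the first claim.

For the second, it now suffices to find an $A$ for which $\alpha$ and $\beta$
are not exact on the real Lie algebra $\T_A$. Let $A$ have generators
$\xi_1,\dots,\xi_4$. Take $\psi = (1,0)$ and $\phi = (0,1)$ in $S$, so that
$[\psi,\psi] \cdot [\phi,\phi] = -2$ by \eqref{eq:hopf}. Put $X = \xi_1\psi$,
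$X' = \xi_2\psi$, $Y = \xi_3\phi$ and $Y' = \xi_4\phi$. For a 3-cochain $\eta$,
define
\[ z(\eta) = \eta(X,X',[Y,Y']) + \eta(Y,Y',[X,X']). \]
Then $z(d\theta) = -\theta([X,X'],[Y,Y']) - \theta([Y,Y'],[X,X']) = 0$, whereas
$z(\alpha) = -4\xi_1\xi_2\xi_3\xi_4$. In dimension $k+3$, regard $\psi$ and
$\phi$ as elements of $S \oplus 0$, and insert $e$ as the third argument in
both terms of $z$. Again $z$ kills coboundaries, whereas
$z(\beta) = 8\xi_1\xi_2\xi_3\xi_4$ by \eqref{eq:PQ}.
\end{proof}

\subsection{Closed formulas}

In \cite[Section 7.2]{Thesis}, the integral of a 3-cochain is left as a triple
integral, and 4-cochains are not computed. With straight simplices, both of our
cases are easy.

\begin{prop}
  With $x_i$ as in \eqref{eq:f}, the associator of $\Superstring(k+1,1)$ is
  \[ \smallint\alpha(g_1,g_2,g_3) = \frac{1}{6}\,\alpha(x_1,x_2,x_3), \]
  and the pentagonator of $\Twobrane(k+2,1)$ is
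  \[ \smallint\beta(g_1,g_2,g_3,g_4) = \frac{1}{720} \bigg(
     25\, q\Big(\frac{x_0 + \dots + x_4}{5}\Big) + \sum_{i=0}^4 q(x_i) \bigg), \]
  where $q(x) = \beta(x_1 - \half[x,x_1], \dots, x_4 - \half[x,x_4])$.
\end{prop}

\begin{proof}
For $\omega = \alpha$, which accepts only one vector, expanding gives
\[ \Omega_x(u,v,w) = \alpha(u,v,w) - \half\big( [x,u] \cdot [v,w]
   + [x,v] \cdot [w,u] + [x,w] \cdot [u,v] \big). \]
The correction term equals $\frac14 d\alpha(x,u,v,w)$, which is zero. So the
integrand in \eqref{eq:F} is constant.

For $\omega = \beta$, which accepts only two vectors, $q$ has degree at most
two. Using $\sum t_i = 1$, we can write $q(\sum t_ix_i) = \sum_{i,j}
q_{ij}t_it_j$. Then $q_{ii} = q(x_i)$, and $\sum_{i,j} q_{ij}$ is 25 times the
value of $q$ at the barycenter. The formula follows from
$\int_{\Delta^4} t_it_j \, dt = (1 + \delta_{ij})/6!$.
\end{proof}

The constancy of $\Omega$ for $\alpha$ is a familiar use of the Fierz identity
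in string theory. It shows that the superstring case needs no calculus at all.
The function $\alpha(x_1 - x_0, x_2 - x_0, x_3 - x_0)$ is invariant, because the
linear part $\mu_{-a}L$ of \eqref{eq:action} preserves $\alpha$. It also equals
$\sum_i (-1)^i \alpha(x_0,\dots,\hat x_i,\dots,x_3)$, so in its alternating sum
over five points the terms cancel in pairs.

\subsection{Outlook: other nilpotent supergroups}

Left translation is affine in exponential coordinates only when brackets of
brackets vanish. For other nilpotent supergroups, one can replace the weighted
average $\sum t_ix_i$ by the group barycenter of Buser and Karcher
\cite[Section 8.1]{BK}, which has been studied for free nilpotent groups by
Clausel et al.\ \cite{Clausel}. This gives an integration map in the generality
of \cite[Chapter 10]{Thesis}, though beyond the 2-step case we do not claim
that it produces the same cochains.

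\begin{prop}
  Let $\n$ be a finite-dimensional nilpotent Lie superalgebra, and let $N$ be
  $\n$ with the Baker--Campbell--Hausdorff product. There is a cochain map from
  even cochains on $\n$ to normalized polynomial cochains on $N$ which commutes
  with automorphisms and is a right inverse to $D$.
\end{prop}

\begin{proof}
Write $m^{-1} * x = x - m + R(m,x)$, where $R$ is a finite combination of
brackets. Given $x_i \in \n_A$ and real weights with $\sum t_i = 1$, the
equation
\[ \sum t_i \, (m^{-1} * x_i) = 0 \]
says that $m$ is a fixed point of $\Phi(m) = \sum t_i(x_i + R(m,x_i))$. If $m$
and $m'$ agree modulo one term of the lower central series, then $\Phi(m)$ and
$\Phi(m')$ agree modulo the next. So if $\n$ is $c$-step nilpotent, $\Phi^c$ is
constant, and $m(t) = \Phi^c(0)$ is the unique solution. It is polynomial in
$t$ and the $x_i$, and equals $\sum t_ix_i$ up to brackets. By uniqueness, it
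commutes with left translations and automorphisms. For the same reason, it is
unchanged if we delete a vertex of weight zero, or merge two equal vertices and
add their weights.

Now use the simplex $t \mapsto m(t)$ in place of the straight one. Take
$\Omega$ to be the left-invariant form equal to $\omega$ at the identity. Its
coefficients are polynomial, and $\omega \mapsto \Omega$ commutes with $d$ by
the Maurer--Cartan equation. As in Proposition \ref{prop:integral}, Stokes'
theorem shows that we get a cochain map, with polynomial values. The tangent
vector $u_i = (\partial/\partial t_i - \partial/\partial t_{i-1})m$ vanishes
when $x_i = x_{i-1}$, which gives normalization. It also equals $x_i - x_{i-1}$
up to brackets, so the calculation of $D$ in Proposition \ref{prop:derivative}
applies unchanged.
\end{proof}

\end{document}
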